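\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{assumptions}{Assumptions}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\Av}{\mathsf A}
\newcommand{\bv}{\mathbf v}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\jj}{\mathsf j}
\newcommand{\one}{\mathbf 1}
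\newcommand{\ac}{{\rm ac}}
\newcommand{\sg}{{\rm s}}
\newcommand{\lb}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotic Velocity for Random Schr\"odinger Operators on the Bethe Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_\lb=\frac12\Delta\otimes1+1\otimes A+\lb\mathcal V$ act on a Bethe strip of connectivity $K\ge2$, where $A$ is any Hermitian matrix and $\mathcal V$ is any independent identically distributed Hermitian matrix potential. We prove that, at every disorder and with probability one, the distance from the origin divided by time converges strongly to an asymptotic velocity. No average over time or disorder is taken. The velocity is given by an explicit formula, and its kernel is the singular subspace. Thus a wave packet is ballistic if and only if it has an absolutely continuous component. We also prove ballistic behavior at small disorder, with no condition on $A$ or on the single-site distribution.
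\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2010).} Primary 82B44; Secondary 47B80, 60H25.

\medskip
\noindent\textbf{Keywords.} Random Schr\"odinger operators, Bethe strip, ballistic behavior, asymptotic velocity, noncommutative ergodic theorem.

\section{Introduction}

Let $\B$ be the Bethe lattice of connectivity $K$, the infinite tree whose vertices all have degree $K+1$. We write $d$ for its graph distance, $x\sim y$ for neighbors, and $|x|=d(0,x)$, where $0$ is a fixed vertex. Attaching $m$ sites to every vertex produces the Bethe strip of width $m$, with Hilbert space $\Hh=\ell^2(\B,\CC^m)$ and standard basis $|x,j\rangle$. In the normalization of Klein and Sadel \cite{KS,KS2}, the random Hamiltonian is
\begin{equation}
(H_\lb\psi)(x)=\tfrac12\sum_{y\sim x}\psi(y)+Q(x)\psi(x),\qquad Q(x)=A+\lb V(x).
\end{equation}
Here $A$ is a fixed $m\times m$ matrix, the $V(x)$ are random matrices, and $\lb\in\RR$ is the disorder. The main examples are the Anderson model on the product of $\B$ with a finite graph, and Wegner's orbital model.

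Let $U_t=e^{-itH_\lb}$ and let $X$ be multiplication by $|x|$. The spreading of wave packets started at the origin is measured by
\begin{equation}
r_\lb^2(t)=\sum_{j=1}^m\big\|XU_t|0,j\rangle\big\|^2 ,
\end{equation}
which is always $O(t^2)$. Ballistic behavior means that this order of growth is attained.

For $m=1$ and small disorder, Klein proved the existence of absolutely continuous spectrum \cite{K1} and ballistic behavior \cite{K2}. Klein and Sadel extended both results to the strip \cite{KS,KS2}. They assume that $A$ and $V(x)$ are real, that $V(x)$ has moments of all orders, and that the eigenvalues $a_1\le\dots\le a_m$ of $A$ satisfy $a_m-a_1<2\sqrt K$. Their dynamical result is that, for small $\lb$,
\begin{equation}\label{KSbound}
\liminf_{t\to\infty}\frac1{t^3}\int_0^t\E\,r_\lb^2(s)\,ds>0 .
\end{equation}
Aizenman and Warzel \cite{AW2} then showed for $m=1$ that transport is ballistic throughout the absolutely continuous spectrum, at any disorder. Their bound is also averaged over both time and disorder. It requires a bounded, sufficiently regular single-site density with a finite moment of order greater than $12$. Further results on the absolutely continuous spectrum are in \cite{ASW,FHS,AW1,DS,AL,JL} for the tree and in \cite{FHH,Sa,Sh} for tree-strips.

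The strongest form of ballistic behavior is the convergence of $t^{-1}U_t^*XU_t$. Results of this type are known for periodic operators \cite{AK,DLY} and for classes of almost periodic operators in one dimension \cite{Ka,GK}; see \cite{DMY} for a survey. In this article we prove this convergence on the Bethe strip and compute the limit. To our knowledge this is new even for $m=1$ and small $\lb$. We use only the following hypotheses.

\begin{assumptions} $ $
\begin{enumerate}[\upshape (I)]
\item $K\ge2$.
\item $A$ is Hermitian, and the $V(x)$ are independent Hermitian matrices with a common distribution $\mu$.
\end{enumerate}
\end{assumptions}

The operator $H_\lb$ is self-adjoint on the domain of its potential. Let $P_\ac$ and $P_\sg=1-P_\ac$ project onto its absolutely continuous and singular subspaces. Let $\iota_x:\CC^m\to\Hh$ be the embedding at $x$, and write $T(x,y)=\iota_x^*T\iota_y$ for an operator $T$. We denote by $\Lambda(x,y)=\Lambda(x,y;E)$ the density of the matrix valued measure $S\mapsto(\one_S(H_\lb)P_\ac)(x,y)$. For a neighbor $y$ of $0$, set
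\begin{gather}
\rho(E)=\E\Tr\Lambda(0,0),\qquad
\Tt(E)=\pi^2\big(\Tr\Lambda(0,0)\Lambda(y,y)-\re\Tr\Lambda(0,y)^2\big),\label{rhoT}\\
v(E)=\frac{K+1}{2\pi}\,\frac{\E\,\Tt(E)}{\rho(E)}\qquad(v(E)=0\text{ if }\rho(E)=0).\label{vel}
\end{gather}
Thus $\rho$ is the density of the absolutely continuous states, and $\Tt$ is the Landauer transmission coefficient of an edge (Lemma~\ref{lem-T}).

Call $H_\lb$ \emph{irreducible} if no proper nonzero subspace of $\CC^m$ is invariant under $A+\lb V$ for all $V\in\operatorname{supp}\mu$. This is the case if $m=1$. For $\lb\ne0$ it is also the case for Wegner's model, and for the Anderson model with a connected finite graph and a nonconstant potential. In general, $\CC^m$ is an orthogonal sum of minimal invariant subspaces, so $H_\lb=\bigoplus_\alpha H_\alpha$ with irreducible blocks $H_\alpha$. Let $\rho_\alpha,v_\alpha$ be the functions above for $H_\alpha$, and define
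\begin{equation}\label{bv}
\bv=\Big(\bigoplus_\alpha v_\alpha(H_\alpha)\Big)P_\ac .
\end{equation}

\begin{theorem}\label{main}
Let $\lb\in\RR$. With probability one we have $0\le\bv\le\sqrt K$, $\ker\bv=\Ran P_\sg$, and
\begin{equation}\label{mainlim}
\lim_{t\to\pm\infty}\frac1{|t|}\,U_t^*XU_t\,\psi=\bv\psi\qquad\text{for all }\psi\in\dom X .
\end{equation}
Moreover, $f(|t|^{-1}U_t^*XU_t)\to f(\bv)$ strongly for every bounded continuous $f$.
\end{theorem}

This is a law of large numbers. In an irreducible model, absolutely continuous states of energy $E$ recede from the origin at the nonrandom speed $v(E)>0$, and singular states have speed zero.

\begin{coro}\label{cor}
With probability one, for all $p>0$ and $\psi\in\dom X^{p/2}$,
\begin{equation}\label{moments}
\lim_{t\to\pm\infty}\frac1{|t|^p}\sum_{x\in\B}|x|^p\,\|(U_t\psi)(x)\|^2=\langle\psi,\bv^p\psi\rangle ,
\end{equation}
and the limit is positive if and only if $P_\ac\psi\neq0$. In particular, $t^{-2}r_\lb^2(t)$ converges almost surely and in $L^1$, and
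\begin{equation}\label{meanr}
\lim_{t\to\infty}\frac{\E\,r_\lb^2(t)}{t^2}=\sum_\alpha\int v_\alpha(E)^2\rho_\alpha(E)\,dE .
\end{equation}
The almost sure limit is positive with probability one if $\rho\ne0$ in $L^1$, and it is zero otherwise.
\end{coro}

Next we remove the conditions on $A$ and $\mu$ from the small disorder result. We write $\rho_\lb,v_\lb$ for the functions \eqref{rhoT} and \eqref{vel} of the whole operator $H_\lb$. At $\lb=0$ the $i$-th channel has the band $|E-a_i|<\sqrt K$, where its speed and density of states are
\begin{equation}\label{free}
v^{(i)}(E)=\sqrt{K-(E-a_i)^2},\qquad
\rho^{(i)}(E)=\frac{2(K+1)\,v^{(i)}(E)}{\pi\big((K+1)^2-4(E-a_i)^2\big)} .
\end{equation}
Extending these functions by zero, we have $\rho_0=\sum_i\rho^{(i)}$ and $v_0\rho_0=\sum_iv^{(i)}\rho^{(i)}$.

\begin{theorem}\label{weak}
Let $A$ and $\mu$ be arbitrary.
\begin{enumerate}[\upshape (i)]
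\item There is $\lb_0>0$ such that for $|\lb|<\lb_0$, with probability one,
\[
\lim_{t\to\infty}t^{-2}\big\|XU_t|x,j\rangle\big\|^2>0\qquad\text{for all }(x,j).
\]
\item As $\lb\to0$, we have $\rho_\lb\to\rho_0$ in $L^1(\RR)$, $v_\lb\to v_0$ in measure on $\sigma(H_0)$, and
\begin{equation}\label{weaklim}
\liminf_{\lb\to0}\ \lim_{t\to\infty}\frac{\E\,r_\lb^2(t)}{t^2}\ge\int v_0^2\rho_0\,dE .
\end{equation}
Along values of $\lb$ for which $H_\lb$ is irreducible, the outer limit exists and equality holds.
\end{enumerate}
\end{theorem}

So weak disorder that mixes the channels replaces their different speeds by a single weighted mean. Part (ii) shows that the singular spectrum carries vanishing weight as $\lb\to0$. We do not prove that it is absent.

Theorem~\ref{weak} will follow from Theorem~\ref{main} and a statement about Green's functions. For $x\sim y$, let $\Gamma^{(y|x)}(z)$ be the $m\times m$ Green's matrix at $y$ of the restriction of $H_\lb$ to the branch that contains $y$ when the edge $\{x,y\}$ is cut. Write $\Gamma_\lb$ for any one of these identically distributed matrices.

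\begin{theorem}\label{green}
As $\lb\to0$, $\Gamma_\lb(E+i0)\to\Gamma_0(E+i0)$ in measure with respect to $dE\times\IP$, on every bounded set of energies.
\end{theorem}

For $m=1$, stability results of this kind are due to Aizenman, Sims and Warzel \cite{ASW}; see also \cite{DS,JL}. Theorem~\ref{green} covers energies that lie in some of the bands but not in all of them, which are excluded in \cite{KS}.

Writing the velocity as a time average of the current is the standard starting point \cite{AK}. In one dimension the current is translation covariant, and Kachkovskiy \cite{Ka} used this to obtain convergence in mean. On a tree the radial current depends on the origin, so ergodic theorems do not apply to it. We show that, on the absolutely continuous part of a wave emitted from the origin, it can be replaced by a covariant operator. The identity behind this, \eqref{outgoing}, is a stationary counterpart of the asymptotic half-space projections of Davies and Simon \cite{DaS}. The errors are controlled almost surely by the maximal ergodic inequality of Junge and Xu \cite{JX}.

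Section~\ref{sec-cov} sets up the covariant formalism, and Section~\ref{sec-id} contains the Green's function identities. Time averages of the current are estimated in Section~\ref{sec-av}. We prove Theorem~\ref{main} and its corollary in Section~\ref{sec-main}, and Theorems~\ref{weak} and \ref{green} in Section~\ref{sec-weak}.

\section{Covariant methods}\label{sec-cov}

Until Section~\ref{sec-weak} we fix $\lb$ and write $H=H_\lb$ and $G(z)=(H-z)^{-1}$. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$. Constants $C$ depend only on $K$ and $m$ unless stated otherwise.

\subsection{Basic definitions}

We identify $\B$ with the Cayley graph of the free product of $K+1$ groups of order two. This group acts simply transitively on the vertices, and every edge is flipped by one of its elements. It also acts on the product probability space $(\Omega,\IP)$, and every infinite subgroup acts ergodically. A random object is \emph{covariant} if it is carried along by these actions. An object attached to $0$ has a unique covariant extension to all vertices. For covariant $F\ge0$, translation by $x^{-1}$ gives the mass transport identity
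\begin{equation}\label{mtp}
\E\sum_xF(x,0)=\E\sum_xF(0,x).
\end{equation}
The essentially bounded covariant random operators form a von Neumann algebra $\Mm$, which contains $U_t$ and $P_\ac$. By \eqref{mtp}, $\tau(T)=\E\Tr T(0,0)$ is a faithful normal finite trace on $\Mm$. We set $\|T\|_\tau^2=\tau(T^*T)=\E\|T\iota_0\|_2^2$.

Let $\kappa_x:\CC^{m(K+2)}\to\Hh$ be the isometry with blocks $\iota_x$ and $\iota_y$, $y\sim x$, ordered by the generators of the group. Then $\sum_x\kappa_x\kappa_x^*=K+2$. Define
\[
\nu(S)=\Tr\kappa_0^*\one_S(H)\kappa_0,\qquad \bar\nu(d\omega\,dE)=\IP(d\omega)\,\nu(dE).
\]
The measures $\nu^\#$ and $\bar\nu^\#$, for $\#\in\{\ac,\sg\}$, are defined in the same way with $P_\#$ inserted. A \emph{dyadic interval} is a half-open dyadic interval of length at most one. We translate the grid once and for all so that no endpoint is an atom of $\E\nu$.

We use the classical properties of the Borel transform $F$ of a finite complex measure $\beta$ (see \cite{Ga}). It has finite nontangential limits almost everywhere. If $\beta\ge0$, then $\im F(E+i0)/\pi$ is its absolutely continuous density, and $\im F(E+i0)=\infty$ almost everywhere for its singular part. Finally,
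\begin{equation}\label{weaktype}
\Big|\Big\{E:\ \sup_{\eta\ne0}|F(E+i\eta)|>s\Big\}\Big|\le C\|\beta\|/s .
\end{equation}

\subsection{The radial current}

The radial current $J=i[H,X]$ is given by
\begin{equation}\label{J}
(J\psi)(x)=\tfrac i2\sum_{y\sim x}(|y|-|x|)\,\psi(y).
\end{equation}
Conjugation by $i^X$ turns it into $\frac12\Delta\otimes1$, so $\|J\|=\sqrt K$. For a bounded operator $T$ and $t\neq0$, let
\[
\Av_t(T)=\frac1t\int_0^tU_s^*TU_s\,ds,\qquad\text{and set}\quad W_t=\frac1{|t|}U_t^*XU_t .
\]

\begin{lemma}\label{lem-prop}
On $\dom X$ we have $U_t^*XU_t=X+t\Av_t(J)$. For $p>0$ and $|t|\ge1$,
\begin{equation}\label{prop}
\|(1+W_t)^p\psi\|\le C_p\|(1+X/|t|)^p\psi\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $X_n=\min(X,n)$. The operators $i[H,X_n]$ are uniformly bounded and converge strongly to $J$. Integrating the derivative of $U_t^*X_nU_t$ and letting $n\to\infty$ gives the first claim. The function $F=p\log(1+X_n/|t|)$ changes by at most $p/|t|$ across an edge and commutes with the potential. Hence $\|e^FHe^{-F}-H\|\le C_p/|t|$, so $\|e^FU_te^{-F}\|$ is bounded uniformly in $n$ and $t$. Let $n\to\infty$.
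\end{proof}

For $x\sim y$, let $P_{xy}$ project onto the branch containing $y$ after $e=\{x,y\}$ is cut. With $\iota_e=(\iota_x,\iota_y)$,
\begin{equation}\label{je}
i[H,P_{xy}]=\tfrac i2(\iota_x\iota_y^*-\iota_y\iota_x^*)=\iota_e\,\jj\,\iota_e^*,\qquad
\jj=\frac i2\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The current $J$ is the strong sum of these operators over all edges, oriented away from $0$.

\subsection{The maximal ergodic inequality}

We need the following case of \cite[Theorem 0.1(i)]{JX}.

\begin{theorem}[Junge--Xu]
Let $\gamma$ be a trace preserving automorphism of $(\Mm,\tau)$. For every $0\le Y\in\Mm$ there is $0\le\widehat Y\in L^2(\Mm,\tau)$ such that $\frac1n\sum_{k=0}^{n-1}\gamma^k(Y)\le\widehat Y$ for all $n\ge1$, and $\|\widehat Y\|_\tau\le C\|Y\|_\tau$.
\end{theorem}

Apply this to $\gamma(T)=U_1^*TU_1$ and to $\Av_1(Y)$. The map $T\mapsto\Tr T(0,0)$ is positive from $L^1(\Mm,\tau)$ to $L^1(\IP)$, and $\tau(\widehat Y)\le\sqrt m\|\widehat Y\|_\tau$. Therefore
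\begin{equation}\label{max}
\E\sup_{t\ge1}\Tr\Av_t(Y)(0,0)\le C\|Y\|_\tau\qquad\text{for }0\le Y\in\Mm .
\end{equation}

For $T\in\Mm$, von Neumann's ergodic theorem shows that $\Av_t(T)$ converges in $\|\cdot\|_\tau$. The limit $\Av_\infty(T)\in\Mm$ commutes with $H$ and has norm at most $\|T\|$. The next lemma is a form of Lance's ergodic theorem \cite{La}.

\begin{lemma}\label{lem-erg}
If $T\in\Mm$, then $\Av_t(T)\iota_0\to\Av_\infty(T)\iota_0$ almost surely as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $R_L=\Av_L(T)-\Av_\infty(T)$. Then $\Av_t(T)=\Av_\infty(T)+\Av_t(R_L)+O(L/t)$ in norm, and $\|\Av_t(R_L)\iota_0\|_2^2\le\Tr\Av_t(R_L^*R_L)(0,0)$. Now use \eqref{max} and the fact that $\|R_L^*R_L\|_\tau\le2\|T\|\,\|R_L\|_\tau\to0$ as $L\to\infty$.
\end{proof}

Put $u=G(E+i\eta)\iota_0$. For a function $f$ of $E$ and $\eta$, write $\langle f\rangle_\eta=\frac\eta\pi\int f\,dE$. Plancherel's theorem gives
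\begin{equation}\label{abel}
\big\langle\|Tu\|_2^2\big\rangle_\eta=2\eta\int_0^\infty e^{-2\eta s}\|TU_s\iota_0\|_2^2\,ds ,
\end{equation}
and in particular $\langle\|u\|_2^2\rangle_\eta=m$. Integration by parts shows that for $\eta\le1$ the right side of \eqref{abel} is at most $3\sup_{t\ge1}\Tr\Av_t(T^*T)(0,0)$.

\begin{lemma}\label{lem-dyadic}
Let $\#\in\{\ac,\sg\}$, and put $p_I=\one_I(H)P_\#$ for dyadic $I$. Let $\chi_I(x)\ge0$ be covariant, with $\sum_{I\ni E}\chi_I(x)\le C_0$ for all $E$. Then
\begin{equation}
\E\sup_{0<\eta\le1}\sum_{I,x}\chi_I(x)\big\langle\|\kappa_x^*p_Iu\|_2^2\big\rangle_\eta
\le C\Big(C_0\,\E\sum_I\chi_I(0)\,\nu^\#(I)\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that only finitely many $I$ occur. Set
\[
N_I=\sum_x\chi_I(x)\kappa_x\kappa_x^*,\qquad Y=\sum_Ip_IN_Ip_I\in\Mm .
\]
By \eqref{max} and \eqref{abel}, the left side is at most $C\|Y\|_\tau$. Two dyadic intervals are nested or disjoint, and $\sum_{I\supset I'}N_I\le(K+2)C_0$. Hence
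\[
\tau(Y^2)\le2\sum_{I'}\sum_{I\supset I'}\tau(N_I\,p_{I'}N_{I'}p_{I'})\le2(K+2)C_0\,\tau(Y).
\]
Finally, $\tau(Y)=\E\sum_I\chi_I(0)\nu^\#(I)$ by \eqref{mtp}.
\end{proof}

\section{Green's function identities}\label{sec-id}

The Schur complement formula gives the recursion
\begin{equation}\label{rec}
\Gamma=\Big(Q-z-\tfrac14\sum_{i=1}^K\Gamma_i\Big)^{-1}.
\end{equation}
Here $\Gamma$ belongs to a branch, $Q$ is the potential at its root, and the $\Gamma_i$ belong to the $K$ subbranches. The $\Gamma_i$ are independent and have the law of $\Gamma$. Similarly, if $\mathcal P$ is a finite path and $h$ is the restriction of $H$ to it, then
\begin{equation}\label{path}
\bG:=\big(G(z)(x,y)\big)_{x,y\in\mathcal P}=(h-z-\Sigma)^{-1},\qquad
\Sigma=\bigoplus_{x\in\mathcal P}\ \tfrac14\sum_{w\sim x,\ w\notin\mathcal P}\Gamma^{(w|x)} .
\end{equation}
For almost every $E$, all these matrices almost surely have finite limits at $z=E+i0$. Then \eqref{rec} and \eqref{path} persist, and $\bL=(\Lambda(x,y))_{x,y\in\mathcal P}$ satisfies
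\begin{equation}\label{ImG}
\pi\bL=\im\bG=\bG\,(\im\Sigma)\,\bG^* .
\end{equation}

The following is a matrix version of the zero--one law \cite[Lemma 4.1]{AW1}.

\begin{prop}\label{prop-01}
Let $H$ be irreducible. For almost every $E$, either $\bL=0$ almost surely for all finite paths, or $\bL$ is almost surely positive definite for all finite paths.
\end{prop}

\begin{proof}
At $z=E+i0$, \eqref{rec} gives $\im\Gamma=\frac14\Gamma\big(\sum_i\im\Gamma_i\big)\Gamma^*$. Let $\mathcal R$ and $\mathcal R_i$ be the ranges of $\im\Gamma$ and $\im\Gamma_i$. Then
\[
\mathcal R=\Gamma(\mathcal R_1+\dots+\mathcal R_K).
\]
Since $\dim\mathcal R$ and $\dim\mathcal R_i$ have the same law, each $\mathcal R_i$ almost surely equals the whole sum. The independent subspaces $\mathcal R_1$ and $\mathcal R_2$ are thus almost surely equal, so $\mathcal R$ is nonrandom.

It follows that $\Gamma\mathcal R=\mathcal R$, and likewise $\Gamma_i\mathcal R=\mathcal R$. Hence $Q=E+\Gamma^{-1}+\frac14\sum_i\Gamma_i$ almost surely maps $\mathcal R$ into itself. By irreducibility, $\mathcal R$ is $\{0\}$ or $\CC^m$. Every vertex of a path has a neighbor outside the path, because $K\ge2$. So $\im\Sigma$ is zero in the first case and positive definite in the second. Now use \eqref{ImG}.
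\end{proof}

\begin{lemma}\label{lem-T}
For almost every $E$ we have $0\le\Tt\le m$ almost surely. If the matrix $\bL$ of the edge $\{0,y\}$ is positive definite, then $\Tt>0$.
\end{lemma}

\begin{proof}
Multiplying out the blocks gives $\Tt=2\pi^2\Tr(\jj\bL\jj\bL)=2\pi^2\|\bL^{1/2}\jj\bL^{1/2}\|_2^2$. This proves everything except the upper bound.

Let $Y=\im\Sigma$, and let $p$ project onto the block of $y$, so that $\jj=i[h,p]$. From $h-E=\bG^{-1}+\Sigma=(\bG^*)^{-1}+\Sigma^*$ we get
\[
\bG^*\jj\,\bG=i(p\bG-\bG^*p)+2\bG^*Yp\,\bG .
\]
The scattering matrix $\Ss=1+2iY^{1/2}\bG Y^{1/2}$ is unitary, since $\im\bG=\bG^*Y\bG$. The last display says that $\Ss^*p\Ss-p=2Y^{1/2}\bG^*\jj\,\bG Y^{1/2}$. By \eqref{ImG},
\[
\Tt=\tfrac12\Tr(\Ss^*p\Ss-p)^2=\|(1-p)\Ss p\|_2^2\le m .\qedhere
\]
\end{proof}

We come to the key identity. For $x\sim y$, define $m\times m(K+2)$ matrices $c_{xy}(z)$ and $c_x(z)$ by
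\begin{equation}
c_{xy}(z)\kappa_x^*=\big(G(z)(y,x)-1\big)\iota_y^*-G(z)(y,y)\,\iota_x^*,\qquad c_x=\tfrac i2\sum_{y\sim x}c_{xy}.
\end{equation}
They are covariant. In particular, they make no reference to the origin.

\begin{prop}\label{prop-out}
For $\im z>0$ and all $x\in\B$,
\begin{equation}\label{outgoing}
\iota_x^*J\,G(z)\iota_0=c_x(z)\,\kappa_x^*G(z)\iota_0 .
\end{equation}
Let $\Lambda_0(E)$ be the column of matrices $\Lambda(w,0)$, $d(w,0)\le1$, and put $\theta(E)=\Tr\big(c_0(E+i0)\Lambda_0(E)\big)$. Then for almost every $E$,
\begin{equation}\label{theta}
|\theta(E)|\le C\,\frac{d\nu^\ac}{dE}\quad\text{almost surely},\qquad \E\re\theta(E)=\frac{K+1}{2\pi}\,\E\,\Tt(E).
\end{equation}
\end{prop}

\begin{proof}
Write $G=G(z)$. We have $GP_{xy}=P_{xy}G-G[H,P_{xy}]G$, so \eqref{je} yields
\begin{equation}\label{reflect}
\iota_y^*G\,(1-2P_{xy})=c_{xy}(z)\,\kappa_x^*G .
\end{equation}
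Since $(1-2P_{xy})\iota_0=(|y|-|x|)\iota_0$, summing over $y$ and using \eqref{J} gives \eqref{outgoing}.

Multiply \eqref{reflect} by its adjoint, and use $(1-2P_{xy})^2=1$ and $\im G=(\im z)GG^*$. This gives
\[
c_{xy}\,(\kappa_x^*\im G\,\kappa_x)\,c_{xy}^*=(\im G)(y,y).
\]
Now let $z=E+i0$. We have $\theta=\sum_{y\sim0}\theta_{0y}$, where
\[
\theta_{xy}=\tfrac i2\Tr\big[(G(y,x)-1)\Lambda(y,x)-G(y,y)\Lambda(x,x)\big].
\]
By the preceding identity and the Cauchy--Schwarz inequality,
\[
|\theta_{xy}|\le\tfrac12\big(\Tr\Lambda(x,x)\,\Tr\Lambda(y,y)\big)^{1/2}.
\]
This proves the first part of \eqref{theta}, and shows that $\theta_{0y}$ is integrable for almost every $E$.

On the edge $\{0,y\}$ write $\bG=\re\bG+i\pi\bL$. The terms of $\theta_{0y}+\theta_{y0}$ that contain $\re\bG$ or the constant $1$ add up to an imaginary number. The other terms add up to $\Tt/\pi$. Flipping the edge shows that $\E\theta_{0y}=\E\theta_{y0}$, so $\E\re\theta_{0y}=\E\Tt/(2\pi)$.
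\end{proof}

\section{Time averages of the current}\label{sec-av}

\subsection{The singular subspace}

\begin{prop}\label{prop-sing}
Almost surely, $\Av_t(J)P_\sg\iota_0\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
For an edge $e=\{x,y\}$ and $L>0$, let
\[
\Delta_e=U_L^*P_{xy}U_L-P_{xy}=\int_0^LU_s^*\iota_e\,\jj\,\iota_e^*U_s\,ds .
\]
Then $\|\Delta_e\|\le1$ and $\|\Delta_e\|_1\le mL$. We first show that, for every potential,
\begin{equation}\label{oL}
\|P_\sg\Delta_eP_\sg\|_1=o(L)\qquad\text{as }L\to\infty .
\end{equation}
Let $\eps>0$, and let $a$ range over the $2m$ columns of $P_\sg\iota_e$. Choose a compact Lebesgue null set $N$ such that $\|a-\one_N(H)a\|\le\eps$ for all $a$. Partition $\RR$ into intervals $I$ of length $\eps/L$. Only $o(L)$ of them meet $N$, so the projection $\Pi$ onto the span of the vectors $\one_{I\cap N}(H)a$ has rank $o(L)$. Moreover, $\|(1-\Pi)U_s^*a\|\le2\eps$ for $0\le s\le L$. Therefore
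\[
\|P_\sg\Delta_eP_\sg\|_1\le\|\Pi P_\sg\Delta_eP_\sg\Pi\|_1+C\eps L\le\operatorname{rank}\Pi+C\eps L ,
\]
which proves \eqref{oL}.

Reversing an edge only changes the sign of $\Delta_e$. Hence the quadratic form
\[
D_L=\frac1L\sum_e|P_\sg\Delta_eP_\sg|
\]
is covariant. By \eqref{mtp}, \eqref{oL} and dominated convergence,
\[
\E\Tr D_L(0,0)=\frac{K+1}{2L}\,\E\|P_\sg\Delta_eP_\sg\|_1\longrightarrow0 .
\]
The form is closed, being an increasing limit of bounded forms. It is almost surely finite on finitely supported vectors, so it defines a covariant self-adjoint operator. Fix $\delta>0$ and let $q=\one_{(\delta,\infty)}(D_L)\in\Mm$. Then $q\le P_\sg$, and $\tau(q)\to0$ as $L\to\infty$.

With the edges oriented away from $0$ we have $L\Av_L(J)=\sum_e\Delta_e$, so $\pm P_\sg\Av_L(J)P_\sg\le D_L$. For $\varphi\in\Ran P_\sg$ with $\|\varphi\|\le1$, splitting $\varphi=(1-q)\varphi+q\varphi$ gives
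\[
|\langle\varphi,\Av_L(J)\varphi\rangle|\le\delta+2\sqrt K\,\|q\varphi\| .
\]
Let $\psi=P_\sg|0,j\rangle$. Apply this to $\varphi=U_s\psi$, average over $s\in[0,t]$, and use $\Av_t(J)=\Av_t(\Av_L(J))+O(L/t)$. By \eqref{max},
\[
\E\limsup_{t\to\infty}|\langle\psi,\Av_t(J)\psi\rangle|\le\delta+C\tau(q)^{1/4}.
\]
Letting $L\to\infty$ and then $\delta\to0$, we find that $\langle\psi,\Av_t(J)\psi\rangle\to0$ almost surely.

To pass to norm convergence, let $\psi'$ be finitely supported with $\|\psi-\psi'\|\le\eps<1$. By Lemma~\ref{lem-prop}, $W_t\psi'-\Av_t(J)\psi'\to0$, and hence $\limsup_t\langle\psi',W_t\psi'\rangle\le C\eps$. The same lemma gives $\limsup_t\langle\psi',W_t^3\psi'\rangle\le C$. Since $W_t\ge0$,
\[
\|W_t\psi'\|^4\le\langle\psi',W_t\psi'\rangle\,\langle\psi',W_t^3\psi'\rangle .
\]
Thus $\limsup_t\|\Av_t(J)\psi\|\le C\eps^{1/4}$, and $\eps$ is arbitrary.
\end{proof}

\subsection{The absolutely continuous subspace}

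Formula \eqref{outgoing} suggests replacing $J$ by the covariant operator obtained by substituting $H$ for the energy in $c_x(E+i0)$. These boundary values may be rough and unbounded, so we will use step functions instead. Two lemmas control the exceptional energies.

In this subsection $\eta\to0$ along the sequence $2^{-k}$, and $u_\#=P_\#u$. Almost surely no dyadic endpoint is an atom of $\nu$. The spectral theorem and dominated convergence then give, for each fixed $N$,
\begin{equation}\label{leak}
\lim_{\eta\to0}\sum_{|I|=2^{-N}}\big\langle\one_I(E)\,\|\one_{\RR\setminus I}(H)u\|_2^2\big\rangle_\eta=0 .
\end{equation}
We identify a random set of energies attached to $0$ with a subset of $\Omega\times\RR$, and denote its covariant extension by a subscript $x$.

\begin{lemma}\label{lem-step}
Let $S$ be a random union of dyadic intervals of length $2^{-N}$. Then
\[
\E\limsup_{\eta\to0}\sum_x\big\langle\one_{S_x}(E)\,\|\kappa_x^*u_\#\|_2^2\big\rangle_\eta\le C\,\bar\nu^\#(S)^{1/2}.
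\]
\end{lemma}

\begin{proof}
For $E\in I$ write $u_\#=p_Iu+P_\#\one_{\RR\setminus I}(H)u$. Apply Lemma~\ref{lem-dyadic} to the first term, with $\chi_I(x)$ the indicator of the event $I\subset S_x$ for $|I|=2^{-N}$. Apply \eqref{leak} to the second.
\end{proof}

\begin{lemma}\label{lem-whitney}
Let $F\subset[-n,n]$ be a random compact set such that $\nu((E-r,E+r))\le nr$ for all $E\in F$ and $r>0$. Then, with $C$ independent of $n$,
\[
\E\limsup_{\eta\to0}\sum_x\big\langle\one_{\{\dist(E,F_x)>\eta\}}\,\|\kappa_x^*u_\ac\|_2^2\big\rangle_\eta\le C\,\bar\nu^\ac(F^c)^{1/2}.
\]
\end{lemma}

\begin{proof}
We use a Whitney decomposition. Let $\mathcal W_x$ be the family of maximal dyadic intervals $I$ with $\dist(I,F_x)\ge2|I|$. It is a partition of $\RR\setminus F_x$. If $I\in\mathcal W_x$ and $|I|<1$, then maximality shows that every point of $I$ is within $6|I|$ of $F_x$. Hence, for $\eta\le1$, the set $\{\dist(E,F_x)>\eta\}$ is covered by the intervals $I\in\mathcal W_x$ with $|I|\ge\eta/6$.

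Let $3I$ be the union of $I$ and the two adjacent intervals of the same length. If $s\in3I$ and $\delta=\min(1,\dist(s,F_x))$, then $\delta/7\le|I|\le\delta$. So the sets $3I$, $I\in\mathcal W_x$, avoid $F_x$ and have uniformly bounded overlap.

For $E\in I\in\mathcal W_x$ write
\[
u_\ac=\one_{3I}(H)u_\ac+\one_{\RR\setminus3I}(H)u_\ac .
\]
The first term is a sum of three terms $p_{I'}u$. Let $\chi_{I'}(x)$ count the intervals $I\in\mathcal W_x$ for which $I'$ is one of these three. Then $\sum_{I'\ni s}\chi_{I'}(x)\le C\one_{\RR\setminus F_x}(s)$. By Lemma~\ref{lem-dyadic}, the first term contributes at most $C\bar\nu^\ac(F^c)^{1/2}$.

It remains to show that
\[
e_\eta=\sum_x\ \sum_{I\in\mathcal W_x,\ |I|\ge\eta/6}\big\langle\one_I(E)\,\|\kappa_x^*\one_{\RR\setminus3I}(H)u_\ac\|_2^2\big\rangle_\eta
\]
tends to zero almost surely. By \eqref{mtp} and the spectral theorem,
\[
\E\,e_\eta\le\E\sum_{I\in\mathcal W_0,\ |I|\ge\eta/6}\eta\,|I|\int_{\RR\setminus3I}\frac{\nu(ds)}{\dist(s,I)^2}.
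\]
Summing over $\eta=2^{-k}$, we obtain
\[
\E\sum_\eta e_\eta\le12\,\E\sum_{I\in\mathcal W_0}|I|^2\int_{\RR\setminus3I}\frac{\nu(ds)}{\dist(s,I)^2}.
\]
The intervals of length one contribute at most $C\nu(\RR)$. If $|I|<1$, choose $E'\in F$ within $6|I|$ of $I$. Outside $3I$ the integrand is at most $C/((s-E')^2+|I|^2)$, so the hypothesis on $\nu$ bounds the integral by $Cn/|I|$. These intervals are disjoint and lie in $[-n-6,n+6]$, so they contribute at most $Cn(2n+12)$. Thus $\E\sum_\eta e_\eta<\infty$, and $e_\eta\to0$ almost surely.
\end{proof}

\begin{prop}\label{prop-ac}
For every $\eps>0$ there is $B\in\Mm$ such that
\begin{equation}\label{approx}
\E\limsup_{t\to\infty}\frac1t\int_0^t\|(JP_\ac-B)U_s\iota_0\|_2^2\,ds\le\eps
\end{equation}
and, for every Borel function $f:\RR\to[-1,1]$,
\begin{equation}\label{approx2}
\Big|\re\tau(Bf(H))-\frac{K+1}{2\pi}\int f(E)\,\E\,\Tt(E)\,dE\Big|\le\eps .
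\end{equation}
\end{prop}

\begin{proof}
\emph{Choice of $B$.} Let $R\ge1$. Let $Z\subset\Omega\times[-R,R]$ be the set where $\kappa_0^*G(z)\kappa_0$ has a finite nontangential limit and $\|c_0(E+i0)\|\le R$. Then $\bar\nu^\sg(Z)=0$, and $\eps_R:=\bar\nu^\ac(Z^c)\to0$ as $R\to\infty$.

Let $0<\delta<1$. We approximate $\one_Z$ and $\one_Zc_0(\cdot+i0)$ in $L^1(\bar\nu)$ by functions that, for each $\omega$, are constant on dyadic intervals of a fixed length $2^{-N}$. For large $N$ this gives a random union $S\subset[-R-1,R+1]$ of such intervals, and a random matrix function $b(E)$. The function $b$ is constant on each interval, vanishes off $S$, and satisfies $\|b\|\le R$. Moreover,
\[
\bar\nu(S\triangle Z)\le\delta,\qquad\bar\nu(Z')\le2\delta,
\]
where $Z'$ is the union of $S\setminus Z$ and the part of $S\cap Z$ on which $\|b(E)-c_0(E+i0)\|>\delta$. In particular, $\bar\nu^\sg(S)\le\delta$ and $\bar\nu^\ac(S^c)\le\eps_R+\delta$. Define
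\[
B_I=\sum_x\iota_x\,b_x(I)\,\kappa_x^*,\qquad B=\sum_{|I|=2^{-N}}B_I\one_I(H)P_\ac ,
\]
where $b_x(I)$ is the value of $b_x$ on $I$. Only finitely many $B_I$ are nonzero, so $B\in\Mm$.

We have $\tau(Bf(H))=\E\int f\,\Tr(b\Lambda_0)\,dE$. Compare this with $\E\int f\theta\,dE$ on each of the sets $S\setminus Z'$, $Z'$ and $S^c$. By \eqref{theta}, the left side of \eqref{approx2} is at most $C(\eps_R+R\delta)$.

\emph{The good energies.} Let $F$ be the set of $E\in[-n,n]$ with the following properties:
\begin{enumerate}[(a)]
\item $E$ is at distance at least $1/n$ from the endpoints of the dyadic intervals of length $2^{-N}$;
\item $\nu((E-r,E+r))\le nr$ for all $r>0$;
\item if $E\in S$, then $\|c_0(E'+i\eta)-b(E)\|\le2\delta$ whenever $|E'-E|\le\eta<1/n$.
\end{enumerate}
This is a random compact set, and it increases with $n$. The union over $n$ contains Lebesgue almost every point outside $Z'$, because the Hardy--Littlewood maximal function of $\nu$ is finite almost everywhere. Fix $n$ so that $\bar\nu^\ac(F^c)\le3\delta$.

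\emph{The estimate.} For $E\in I$ we have
\[
(JP_\ac-B)u=(J-B_I)u_\ac+(B_I-B)\one_{\RR\setminus I}(H)u_\ac .
\]
The last term is negligible by \eqref{leak}. Write $\iota_x^*J=J_x\kappa_x^*$, where $\|J_x\|\le\sqrt K$. The value of $(J-B_I)u_\ac$ at $x$ is
\[
w_x=(J_x-b_x(E))\,\kappa_x^*u_\ac .
\]
Let $\eta<1/n$. There are three cases.
\begin{itemize}
\item If $E\notin S_x$, then $b_x(E)=0$ and $\|w_x\|_2\le C\|\kappa_x^*u_\ac\|_2$.
\item If $E\in S_x$ and $\dist(E,F_x)>\eta$, then $\|w_x\|_2\le CR\|\kappa_x^*u_\ac\|_2$.
\item If $E\in S_x$ and $\dist(E,F_x)\le\eta$, then (a) and (c) give $\|c_x(E+i\eta)-b_x(E)\|\le2\delta$. By \eqref{outgoing},
\[
w_x=(c_x(E+i\eta)-b_x(E))\kappa_x^*u-(J_x-b_x(E))\kappa_x^*u_\sg .
\]
Hence $\|w_x\|_2\le2\delta\|\kappa_x^*u\|_2+CR\|\kappa_x^*u_\sg\|_2$.
\end{itemize}
We apply Lemma~\ref{lem-step} in the first and third cases and Lemma~\ref{lem-whitney} in the second. Since $\sum_x\langle\|\kappa_x^*u\|_2^2\rangle_\eta=m(K+2)$, we obtain
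\[
\E\limsup_{\eta\to0}\big\langle\|(JP_\ac-B)u\|_2^2\big\rangle_\eta\le C\big((\eps_R+\delta)^{1/2}+R^2\delta^{1/2}+\delta^2\big).
\]
The time average in \eqref{approx} is at most $e^2$ times the average \eqref{abel} with $T=JP_\ac-B$ and $\frac1{2t}<\eta=2^{-k}\le\frac1t$. To finish, choose first $R$ large and then $\delta$ small.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec-main}

The operator $X$ respects the decomposition into blocks, so we may assume that $H$ is irreducible. We first construct a limit $\bv$, and then show that it is given by \eqref{bv}.

\medskip\noindent\emph{Existence of the limit.}
Let $B$ be as in Proposition~\ref{prop-ac}. Together with Proposition~\ref{prop-sing} and Lemma~\ref{lem-erg}, the bound \eqref{approx} gives
\begin{equation}\label{cauchy}
\E\limsup_{t\to\infty}\|\Av_t(J)\iota_0-\Av_\infty(B)\iota_0\|_2^2\le\eps .
\end{equation}
As $\eps$ is arbitrary, $\Av_t(J)\iota_0$ is almost surely Cauchy as $t\to\infty$.

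Let $J^{(x)}$ be the current with origin $x$. By covariance, $\Av_t(J^{(x)})\iota_x$ converges almost surely. Since $|d(x,y)-|y||\le|x|$ for all $y$, Lemma~\ref{lem-prop} gives $\|\Av_t(J^{(x)})-\Av_t(J)\|\le2|x|/t$. Hence $\Av_t(J)$ almost surely converges strongly, and its limit $\bv$ does not depend on the origin. It follows that $\bv\in\Mm$. This operator commutes with $H$, and $\bv P_\sg=0$ by Proposition~\ref{prop-sing}.

By Lemma~\ref{lem-prop}, $W_t\psi\to\bv\psi$ for $\psi\in\dom X$, so $0\le\bv\le\sqrt K$. For such $\psi$,
\[
(W_t-i)^{-1}(\bv-i)\psi-\psi=(W_t-i)^{-1}(\bv-W_t)\psi\to0 .
\]
Thus $W_t\to\bv$ in the strong resolvent sense, and $f(W_t)\to f(\bv)$ strongly for bounded continuous $f$.

Since $\tau(\Av_\infty(B)f(H))=\tau(Bf(H))$, we conclude from \eqref{cauchy} and \eqref{approx2} that
\begin{equation}\label{tracev}
\tau(\bv f(H))=\frac{K+1}{2\pi}\int f(E)\,\E\,\Tt(E)\,dE
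\end{equation}
for all bounded real Borel functions $f$.

\medskip\noindent\emph{Negative times.}
The complex conjugate of $H$ satisfies our assumptions too. Hence $W_t$ also has an almost sure limit as $t\to-\infty$, and this limit lies in $\Mm$. For $t>0$,
\[
\E\|(W_t-\bv)\iota_0\|_2^2=\E\sum_x\Big\|\frac{d(x,0)}t\,U_t(x,0)-(U_t\bv)(x,0)\Big\|_2^2 .
\]
Use \eqref{mtp} and take adjoints, noting that $(U_t\bv)^*=U_{-t}\bv$. This shows that the right side equals $\E\|(W_{-t}-\bv)\iota_0\|_2^2$. The left side tends to zero by dominated convergence, so the two limits coincide.

\medskip\noindent\emph{A commutation relation.}
Fix an edge $e=\{x,y\}$. The projection $U_t^*P_{xy}U_t$ commutes with $f(W_t)$. If $f$ is bounded, continuous, and equal to the identity on $[0,\sqrt K]$, then $f(W_t)\to\bv$ strongly. Therefore $[\bv,U_t^*P_{xy}U_t]\to0$ weakly as $t\to\pm\infty$. Subtracting the two limits and using \eqref{je}, we get
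\begin{equation}\label{comm}
\Big[\bv,\int_{-t}^tU_s^*\iota_e\,\jj\,\iota_e^*U_s\,ds\Big]\to0\qquad\text{weakly as }t\to\infty .
\end{equation}
Let $\Lambda^\bv(w,w';E)$ be the density of $S\mapsto(\bv\one_S(H))(w,w')$. An argument $e$ in $\Lambda$ or $\Lambda^\bv$ stands for the two blocks $x,y$.

Take matrix elements of \eqref{comm} between the columns of $\one_S(H)P_\ac\iota_w$ and those of $\one_S(H)P_\ac\iota_{w'}$. Here $S$ is any bounded Borel set on which the densities $\Lambda$ and $\Lambda^\bv$ between $e$ and $w,w'$ are bounded. Plancherel's theorem turns the integral over $s$ into an integral over $S$. As $S$ is arbitrary, we obtain, almost surely and for almost every $E$,
\begin{equation}\label{comm2}
\Lambda^\bv(w,e)\,\jj\,\Lambda(e,w')=\Lambda(w,e)\,\jj\,\Lambda^\bv(e,w')\qquad\text{for all }w,w'\in\B .
\end{equation}

\medskip\noindent\emph{Identification of the limit.}
Fix a typical $E$. In the first case of Proposition~\ref{prop-01}, both $\Lambda$ and $\Lambda^\bv$ vanish. So assume the second case, which holds exactly when $\rho(E)>0$. Then $\Lambda(e,e)$ is invertible. Taking $w'\in e$ in \eqref{comm2}, we find a matrix $M_e$ such that
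\[
\Lambda^\bv(w,e)=\Lambda(w,e)M_e\qquad\text{for all }w .
\]
In particular, $\Lambda^\bv(\cdot,x)$ is a combination of $\Lambda(\cdot,x)$ and $\Lambda(\cdot,y)$, with matrix coefficients on the right. The same holds with $y$ replaced by another neighbor $y'$ of $x$. Since $\bL$ is invertible on the path $y,x,y'$, the coefficient of $\Lambda(\cdot,y)$ is zero. Thus
\[
\Lambda^\bv(\cdot,x)=\Lambda(\cdot,x)M_x,\qquad M_e=M_x\oplus M_y ,
\]
where $M_x=\Lambda(x,x)^{-1}\Lambda^\bv(x,x)$ is covariant.

Now take $w,w'\in e$ in \eqref{comm2}. As $\Lambda^\bv(e,e)$ is Hermitian, we get $M_e\jj=\jj M_e^*$, that is, $M_x=M_y^*$. So $M_0$ is invariant under the infinite subgroup of words of even length, and hence is nonrandom. By covariance all the $M_x$ equal one matrix $M$, and $M=M^*$.

Since $H\iota_x=\iota_xQ(x)+\frac12\sum_{y\sim x}\iota_y$, we have
\[
\Lambda(x,x)(Q(x)-E)+\tfrac12\sum_{y\sim x}\Lambda(x,y)=0 ,
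\]
and $\Lambda^\bv=\Lambda M$ satisfies the same equation. Comparing the two gives $\Lambda(x,x)[M,Q(x)]=0$, so $M$ almost surely commutes with $Q(x)$. By irreducibility $M$ is a scalar $\tilde v(E)$. Therefore $\bv=\tilde v(H)P_\ac$ almost surely.

Now $\tau(\bv f(H))=\int f\tilde v\rho\,dE$, and \eqref{tracev} shows that $\tilde v=v$ almost everywhere on $\{\rho>0\}$. By Proposition~\ref{prop-01} and Lemma~\ref{lem-T}, $v>0$ almost everywhere on this set, which almost surely supports the absolutely continuous part of $H$. Hence $\ker\bv=\Ran P_\sg$. This proves Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\psi$ be finitely supported. The spectral measure of $W_t$ in the state $\psi$ converges weakly to that of $\bv$, and by \eqref{prop} each of its moments is bounded for $|t|\ge1$. This gives \eqref{moments} for such $\psi$. The general case follows by approximation, because \eqref{prop} gives $\|W_t^{p/2}\psi\|\le C_p\|(1+X)^{p/2}\psi\|$.

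Next, $t^{-2}r_\lb^2(t)=\|\Av_t(J)\iota_0\|_2^2\le mK$. So the convergence also holds in $L^1$, and the mean of the limit is $\tau(\bv^2)$, which is \eqref{meanr}. If $\rho=0$, then $P_\ac=0$ almost surely. Otherwise $\rho_\alpha\ne0$ for some block, and Proposition~\ref{prop-01} gives $P_\ac\iota_0\neq0$ almost surely.
\end{proof}

\section{The proofs of Theorems~\ref{weak} and \ref{green}}\label{sec-weak}

We take $A$ diagonal. Then $\Gamma_0(z)$ is diagonal, and it extends continuously to the real axis. Its $i$-th entry at $E+i0$ is
\begin{equation}\label{g0}
\tfrac2K\Big(a_i-E+\sqrt{-1}\,\sqrt{K-(E-a_i)^2}\Big)\qquad\text{if }|E-a_i|<\sqrt K ,
\end{equation}
and this number has modulus $2/\sqrt K$. In that case we call the channel $i$ \emph{open} at $E$. If $|E-a_i|>\sqrt K$, the entry is real and we call the channel \emph{closed}.

We first show that, when all channels are open, the free solution of \eqref{rec} is isolated in the weak topology. As in the fixed point analysis of \cite{K1,KS}, we use that $1$ is not an eigenvalue of the linearized recursion. As in \cite{FHS,DS}, we use that averaging over the branches reduces fluctuations.

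\begin{lemma}\label{lem-iso}
Suppose all channels are open at $E$. Put $g=\Gamma_0(E+i0)$ and $\delta(\Gamma)=\min(\|\Gamma-g\|_2,1)$. There is $s_0>0$ with the following property. Let $\beta$ be a probability measure on $\{\Gamma:\im\Gamma\ge0\}$ such that, for independent $\Gamma_i$ with law $\beta$,
\[
\Phi(\Gamma_1,\dots,\Gamma_K)=\Big(A-E-\tfrac14\sum_i\Gamma_i\Big)^{-1}
\]
exists almost surely and has law $\beta$. Then $s=\int\delta^2\,d\beta$ satisfies $s=0$ or $s\ge s_0$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $A$ and $E$, but not on $\beta$. Let $\im g\ge y_0>0$. If all $\im\Gamma_i\ge0$ and one of them is at least $y_0/2$, then $\Phi$ exists, $\im\Phi\ge0$, and $\|\Phi\|\le8/y_0$. Let $\Phi_n$ be the $n$-fold iterate of $\Phi$ along the tree, a function of $K^n$ variables $\Gamma_x$.

\emph{One perturbed variable.} Let $g_n$ be the value of $\Phi_n$ when one variable equals $\Gamma$ and all the others equal $g$. Then $\|g_n\|\le8/y_0$ for $n\geq1$, and $\|g_1-g\|_2\le C\delta(\Gamma)$. Furthermore,
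\[
g_{n+1}-g=\tfrac14\,g\,(g_n-g)\,g_{n+1},\qquad
\im g_{n+1}=\tfrac14\,g_{n+1}^*\big((K-1)\im g+\im g_n\big)g_{n+1}.
\]
Since $\im g_n$ is bounded, there is $\vartheta<1$ with $(K-1)\im g+\im g_n\ge\vartheta^{-2}\im g_n$ for $n\ge1$. Iterating the second identity, and using $\im g\ge y_0$ in the last step, gives $\|2^{-n}g_2\cdots g_n\|\le C\vartheta^n$. As $\|g/2\|=K^{-1/2}$, the first identity shows that $\varphi_n(\Gamma):=g_n-g$ satisfies
\begin{equation}\label{one}
\|\varphi_n(\Gamma)\|_2\le C\vartheta^nK^{-n/2}\delta(\Gamma),
\end{equation}
with $C$ independent of $n$.

\emph{Several variables.} Write $\delta_x=\delta(\Gamma_x)$, and let $r=r_n>0$ be small. Fix $x$ and any $\Gamma_x$ with $\im\Gamma_x\ge0$. Consider $\Phi_n$ as a function of the other variables $\Gamma'$, on the set where all their $\delta_y<2r$. There it is holomorphic and bounded by $8/y_0$, because all intermediate values off the path from $x$ to the root stay close to $g$. On this set we also have
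\[
\|\Phi_n(\Gamma_x,\Gamma')-\Phi_n(g,\Gamma')\|_2\le C_n\delta_x ,
\]
by Cauchy's estimate if $\delta_x<r$ and by boundedness otherwise. Apply Cauchy's estimate to this difference as a function of $\Gamma'$. If $\delta_y<r$ for all $y\ne x$, we get
\[
\Phi_n(\Gamma_x,\Gamma')=\varphi_n(\Gamma_x)+\Phi_n(g,\Gamma')+O_n\Big(\delta_x\sum_{y\ne x}\delta_y\Big).
\]
We can repeat this step for the remaining variables.

Let $D(\Gamma)=(\Gamma-g)\min(1,R/\|\Gamma-g\|_2)$, with $R=1+\sqrt m\,(8/y_0+\|g\|)$. We have shown that
\begin{equation}\label{several}
D(\Phi_n)=\sum_x\varphi_n(\Gamma_x)+O_n\Big(\sum_{x\ne y}\delta_x\delta_y\Big)
\end{equation}
whenever at most one $\delta_x$ is at least $r$. In the other case \eqref{several} is trivial, because $D$ and $\varphi_n$ are bounded.

\emph{Averaging.} Let the $\Gamma_x$ be independent with law $\beta$, so that $\Phi_n$ has law $\beta$. The error in \eqref{several} is then $O_n(s)$ in $L^2$. Since $\varphi_1=\frac14gDg+O(\delta^2)$, the case $n=1$ gives
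\[
\E D=\tfrac K4\,g\,(\E D)\,g+O(s).
\]
The diagonal entries of $g$ lie in the open upper half plane, so no product of two of them is a positive number. The map $T\mapsto T-\frac K4gTg$ is therefore invertible, and $\E D=O(s)$. By \eqref{several}, $K^n\E\varphi_n=O_n(s)$ for every $n$. Independence and \eqref{one} now give
\[
\E\Big\|\sum_x\varphi_n(\Gamma_x)\Big\|_2^2\le K^n\,\E\|\varphi_n\|_2^2+\|K^n\E\varphi_n\|_2^2\le C\vartheta^{2n}s+C_ns^2 .
\]
Since $\delta\le\|D\|_2$, it follows from \eqref{several} that $\sqrt s\le C\vartheta^n\sqrt s+C_ns$. Choosing $n$ with $C\vartheta^n\le\frac12$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{green}]
For every potential, the Hamiltonian of a branch converges to the free one in the strong resolvent sense as $\lb\to0$. Hence $\Gamma_\lb\to\Gamma_0$ locally uniformly in the upper half plane, and the matrix valued spectral measures $\sigma_\lb$ at the root converge weakly.

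\emph{Closed channels.} Let $I$ be a compact interval on which the channel $i$ is closed, and let $e_i\in\CC^m$ be its basis vector. Let $0\le\chi\le1$ be continuous, equal to one near $I$, and compactly supported away from the $i$-th band. By the Cauchy--Schwarz inequality, the vector measure $\chi\,\sigma_\lb e_i$ has total variation at most
\[
C\Big(\int\chi\,d\langle e_i,\sigma_\lb e_i\rangle\Big)^{1/2}\longrightarrow0 .
\]
The Borel transform of $(1-\chi)\sigma_\lb e_i$ converges to $\Gamma_0(z)e_i$, uniformly for $\re z\in I$ and $|\im z|\le1$. By \eqref{weaktype} and dominated convergence, it follows that
\begin{equation}\label{closed}
\E\min\Big(1,\sup_{0<|\eta|\le1}\|(\Gamma_\lb-\Gamma_0)(E+i\eta)\,e_i\|\Big)\longrightarrow0\qquad\text{in measure on }I .
\end{equation}
Since $\Gamma_\lb(\bar z)=\Gamma_\lb(z)^*$, this controls the $i$-th row as well as the $i$-th column.

\emph{Continuity in $\eta$.} Define
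\[
s_\lb(z)=\E\min(\|\Gamma_\lb(z)-\Gamma_0(z)\|_2,1)^2 ,
\]
a continuous function on the upper half plane. It suffices to show that $\sup_{0<\eta\le1}s_\lb(E+i\eta)\to0$ in measure on bounded sets. If this fails, there are $\lb_k\to0$, $\eps>0$, and subsets $Z_k$ of a fixed bounded interval, with $|Z_k|\ge2\eps$, on which the supremum exceeds $\eps$.

By \eqref{weaktype}, the integral of $\E\sup_{\eta>0}\|\Gamma_\lb(E+i\eta)\|^{1/2}$ over this interval is bounded uniformly in $\lb$. After removing a set of measure at most $\eps$ from each $Z_k$, we may thus assume that this expectation is bounded on $Z_k$, uniformly in $k$. Passing to a subsequence, we may also assume that \eqref{closed} holds at almost every $E$, for every channel closed at $E$.

The set of energies that lie in infinitely many $Z_k$ has measure at least $\eps$. Choose such an $E$ that is not a band edge and at which \eqref{closed} holds. Keep only those $k$ with $E\in Z_k$. Let $s_0$ be given by Lemma~\ref{lem-iso} for the channels open at $E$, or let $s_0=1$ if there are none. Fix $0<s<\min(\eps,s_0)$.

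Since $s_{\lb_k}(E+i)\to0$, for large $k$ there is $\eta_k\in(0,1)$ with $s_{\lb_k}(E+i\eta_k)=s$. Locally uniform convergence forces $\eta_k\to0$. The laws of $\Gamma_{\lb_k}(E+i\eta_k)$ are tight. Along a subsequence, the matrices $\Gamma,\Gamma_1,\dots,\Gamma_K$ in \eqref{rec} therefore converge jointly in law. Their limits have a common law, the $\Gamma_i$ are independent, and
\[
\Gamma\Big(A-E-\tfrac14\sum_i\Gamma_i\Big)=1,\qquad \E\min(\|\Gamma-\Gamma_0(E+i0)\|_2,1)^2=s .
\]
By \eqref{closed}, these matrices are block diagonal, and their closed block equals that of $\Gamma_0(E+i0)$. If there is no open channel, this contradicts $s>0$. Otherwise the law of the open block contradicts Lemma~\ref{lem-iso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Inserting \eqref{g0} into \eqref{path} gives $\Lambda(0,0)=\rho^{(i)}$ in the free channel $i$. By symmetry and the eigenvalue equation, $\Lambda(0,y)=2(E-a_i)\rho^{(i)}/(K+1)$ in that channel. With \eqref{rhoT} and \eqref{vel}, this gives the values of $\rho_0$ and $v_0$ stated after \eqref{free}.

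By Theorem~\ref{green} and \eqref{path}, $\Tr\Lambda(0,0)$ and $\Tt$ converge to their free values as $\lb\to0$, locally in measure for $dE\times\IP$. The first function is nonnegative and has integral at most $m=\int\rho_0$. By Scheff\'e's lemma it converges in $L^1$, so $\rho_\lb\to\rho_0$ in $L^1(\RR)$. Since $0\le\Tt\le m$, the mean $\E\Tt$ converges locally in measure. Hence $v_\lb\to v_0$ in measure on $\sigma(H_0)$.

Both $\rho$ and $\Tt$ are additive over the irreducible blocks. So $\rho_\lb=\sum_\alpha\rho_\alpha$ and $v_\lb\rho_\lb=\sum_\alpha v_\alpha\rho_\alpha$. It follows that $v_\lb\le\sqrt K$, and that
\[
\sum_\alpha\int v_\alpha^2\rho_\alpha\,dE\ \ge\ \int v_\lb^2\rho_\lb\,dE\ \longrightarrow\ \int v_0^2\rho_0\,dE .
\]
The inequality is an equality if there is only one block. In view of \eqref{meanr}, this proves (ii).

For small $\lb$ we have $\int\rho_\lb>m-1$. The integral of $\rho_\alpha$ is at most the width of the block $\alpha$, so every $\rho_\alpha$ is nonzero. By Proposition~\ref{prop-01}, almost surely $P_\ac|x,j\rangle\ne0$ for all $(x,j)$. Part (i) now follows from Corollary~\ref{cor}.
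\end{proof}

\end{document}
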